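\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.34cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P_2(\mathbb R^d)}
\newcommand{\W}{\mathcal W_2}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zer}{\mathrm{zer}}
\newcommand{\law}{\mathrm{law}}

\title[Decay rates for monotone operator flows by finitely many particles]{Decay rates for monotone operator flows of probability measures: a proof by finitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein flows, monotone operators, Tikhonov regularization, particle systems, maximum principle}
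\subjclass[2020]{Primary 47H05; Secondary 47J35, 49Q22}

\begin{document}

\begin{abstract}
Bo\c t, Dom\'inguez Corella and L\^e recently proved that the Tikhonov regularized flow of a monotone demicontinuous operator on the Wasserstein space converges to the zero of least second moment, with explicit rates for the operator residual and the metric speed. We give a short, self-contained proof of this theorem in its full generality, including existence and uniqueness of the flow. The rates are derived for an ordinary differential equation in finite dimension. A maximum principle for a function of finitely many real variables then transfers them to any distributional solution, and the limit is identified by following a single particle. The proof needs no superposition principle, measurable selection, disintegration or theory of maximal monotone operators. We also give short proofs of the two companion theorems, on cocoercive flows and on the Halpern iteration.
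\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, motivation, and contributions}

This section describes the problem and the idea of the proof. Precise statements, and a comparison with earlier proofs, follow in Section~\ref{s:main}.

\subsection{On monotone mean-field dynamics}

\subsubsection*{The regularized flow}
A trajectory of a monotone vector field need not approach a zero of the field, as the rotation $J(x_1,x_2):=(x_2,-x_1)$ shows. Adding a slowly vanishing multiple $\eps(t)\,\id$ of the identity restores convergence, and it makes the field decay along the trajectory at a rate determined by $\eps$; see \cite{BN} and the references there. For a population of agents with distribution $\mu_t$, in which the field $A_{\mu_t}$ depends on the population, the corresponding equation is
\begin{equation}\label{flow}
\partial_t\mu_t-\mathrm{div}\bigl((A_{\mu_t}+\eps(t)\,\id)\mu_t\bigr)=0,\qquad \mu_{t_0}=\mu_0 .
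\end{equation}
Bo\c t, Dom\'inguez Corella and L\^e \cite{BDL} proved that the rates known in Hilbert spaces hold for \eqref{flow}, and that the population concentrates at one point.

\subsubsection*{The difficulty}
The Hilbert space argument differentiates along trajectories, and a distributional solution of \eqref{flow} comes with none. Distances between the measures $\mu_t$ cannot take their place: if $A_\mu=J$ and $\eps=0$, the standard Gaussian is a stationary solution, although its residual $\|A_\mu\|_{L^2(\mu)^d}$ is not zero. In \cite{BDL} trajectories are therefore reconstructed from the solution, in the form of a probability measure on path space.

\subsection{Particles in place of superposition}

\subsubsection*{The idea}
We do not reconstruct trajectories. For finitely many particles, \eqref{flow} is an ordinary differential equation with a continuous right-hand side. Both rates follow from a single inequality for it, with constants that do not depend on the number of particles (Lemma~\ref{particles}). It remains to show that a distributional solution stays close to any particle solution that starts close to it.

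\subsubsection*{A maximum principle}
Suppose that one of two measures has $N$ atoms. Then their squared distance is, up to an arbitrarily small error, the maximum of an explicit smooth function of $\psi\in\R^N$. Along two solutions we obtain a function $G(t,\psi)$, and monotonicity of the operator gives
\[
\nabla_\psi G(t,\psi)=0\quad\Longrightarrow\quad \partial_tG(t,\psi)\le0 .
\]
The maximum over $\psi$ therefore cannot increase (Lemma~\ref{comparison}). This observation replaces the whole construction on path space.

\section{Overview of the main results}\label{s:main}

\subsection{Operators and their flows}
Let $(\PP,\W)$ be the quadratic Wasserstein space. We write $\Gamma(\mu,\nu)$ for the couplings of $\mu$ and $\nu$, and $\Gamma_o(\mu,\nu)$ for the optimal ones. The following notions are those of \cite{BDL}. An \emph{operator} is a family $A=(A_\mu)_{\mu\in\PP}$ with $A_\mu\in L^2(\mu)^d$, and $\zer(A)$ is the set of all $\mu$ with $A_\mu=0$ $\mu$-a.e.

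\begin{definition}
Consider, for $\beta\ge0$, the condition
\begin{equation}\label{mono}
\int\langle A_\mu(x)-A_\nu(y),x-y\rangle\,d\pi\ge\beta\int|A_\mu(x)-A_\nu(y)|^2\,d\pi
\qquad\forall\mu,\nu\in\PP,\ \forall\pi\in\Gamma_o(\mu,\nu).
\end{equation}
The operator $A$ is monotone if \eqref{mono} holds with $\beta=0$, and $\beta$-cocoercive if it holds with $\beta>0$. It is demicontinuous if $\W(\mu_n,\mu)\to0$ implies that $\|A_{\mu_n}\|_{L^2(\mu_n)^d}$ is bounded and that $(\id,A_{\mu_n})_\#\mu_n\to(\id,A_\mu)_\#\mu$ narrowly.
\end{definition}

\begin{definition}
A solution of \eqref{flow} is a locally absolutely continuous curve $\mu:[t_0,+\infty)\to\PP$ starting at $\mu_0$ such that $t\mapsto\|A_{\mu_t}\|_{L^2(\mu_t)^d}$ is locally integrable and, for each $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\,d\mu_t=-\int\langle\nabla\varphi(x),A_{\mu_t}(x)+\eps(t)x\rangle\,d\mu_t(x)
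\end{equation}
as distributions on $(t_0,+\infty)$.
\end{definition}

\noindent
Statements about the metric speed $|\mu'|(t):=\lim_{h\to0}\W(\mu_{t+h},\mu_t)/|h|$ refer to the times at which it exists.

\subsection{Tikhonov regularization}
Given a locally absolutely continuous $\eps:[t_0,+\infty)\to[0,+\infty)$, put $\gamma(t):=\exp\int_{t_0}^t\eps$ and
\[
R_1(t):=\frac1{\gamma(t)}\Bigl(1+\int_{t_0}^t|\dot\eps|\,\gamma\Bigr),\qquad
R_2(t):=\frac1{\gamma(t)}\Bigl(1+\int_{t_0}^t|\dot\eps+\eps^2|\,\gamma\Bigr),\qquad
R:=\min\{R_1,R_2\}.
\]
The main theorem is \cite[Theorem~2.18]{BDL}. We include in it the well-posedness and the description of the limit, which that statement presupposes.

\begin{theorem}\label{main}
Let $A$ be monotone and demicontinuous, with $\zer(A)\ne\varnothing$. Let $\eps:[t_0,+\infty)\to(0,+\infty)$ be locally absolutely continuous, with
\[
\lim_{t\to+\infty}\eps(t)=0,\qquad\int_{t_0}^{+\infty}\eps=+\infty,\qquad\int_{t_0}^{+\infty}|\dot\eps|<+\infty .
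\]
Then \eqref{flow} has exactly one solution $\mu$ for each $\mu_0\in\PP$, and it has the following properties.
\begin{itemize}
\item There is a constant $C$ such that, for $t\ge t_0$,
\[
|\mu'|(t)\le CR(t)\qquad\text{and}\qquad\|A_{\mu_t}\|_{L^2(\mu_t)^d}\le C\bigl(R(t)+\eps(t)\bigr).
\]
Both bounds tend to zero as $t\to+\infty$.
\item The set $K:=\{x\in\R^d:\delta_x\in\zer(A)\}$ is nonempty, closed and convex. For $z:=\mathrm{proj}_K(0)$, the measure $\delta_z$ is the unique zero of least second moment, and $\W(\mu_t,\delta_z)\to0$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

\noindent
For example, $\eps(t)=\alpha/t$ with $\alpha,t_0>0$ gives $R_2(t)=O(t^{-\min\{\alpha,1\}})$. Two remarks place our proof in the literature.

\begin{remark}
The proof in \cite{BDL} builds a jointly Borel representative of the velocity field, applies the superposition principle \cite{AC}, and extends it to the half-line by disintegration and a projective limit. It also imports the maximal total dissipativity theorem of Cavagnari, Savar\'e and Sodini \cite{CSS}. Another natural route is to combine the Hilbertian lift of \cite{CSS} with the estimates of Bo\c t and Nguyen \cite{BN}. These estimates assume a norm-continuous operator, $\eps\in C^1$, and a strong solution along which the operator is absolutely continuous. One would have to remove those assumptions, and then still identify the lifted flow with the given distributional solution. The proof below uses none of these results. Beyond elementary analysis, it needs only Peano's existence theorem and the textbook facts in Section~\ref{s:facts}.
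\end{remark}

\begin{remark}
Several ideas are borrowed, and we reprove them in the form needed. Lifting to random variables is due to P.-L.~Lions. Lemma~\ref{lift} for $\beta=0$, and the idea of proving it through the local optimality of discrete couplings, are from \cite{CSS}. Flows are constructed from particles in \cite{BDL,CSS}, in the tradition of Dobrushin \cite{D}. The differential inequalities in Lemma~\ref{particles} and in Section~\ref{s:pfmain} are those of \cite{BN}. The difference quotients and the integration by parts that leads to $R_2$ appear in \cite{BDL}. The function $G$ is the entropic semi-dual of computational optimal transport \cite{GCPB}. In other settings, duality has been used to prove contraction for distributional solutions \cite{NPS}, and smoothings of $\W^2$ have been used to prove comparison principles \cite{BL}. Our contribution is the maximum principle proof of Lemma~\ref{comparison}, and the resulting reduction of the whole theorem to finite dimension.
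\end{remark}

\subsection{Cocoercive flows and a Halpern-type algorithm}
The other two principal results of \cite{BDL} are Theorems~2.11 and~2.27 there. They are not needed for Theorem~\ref{main}, but they also reduce to finite dimension.

\begin{theorem}\label{coco}
Let $A$ be $\beta$-cocoercive, with $\zer(A)\neq\varnothing$, and let $\eps\equiv0$. For each $\mu_0\in\PP$, \eqref{flow} has exactly one solution $\mu$. It satisfies
\[
\frac12\W^2(\mu_t,\nu)+\beta\int_{t_0}^t\|A_{\mu_s}\|^2_{L^2(\mu_s)^d}\,ds\le\frac12\W^2(\mu_0,\nu)\qquad\forall\nu\in\zer(A),\ \forall t\ge t_0 .
\]
Moreover, $\|A_{\mu_t}\|_{L^2(\mu_t)^d}$ and $|\mu'|(t)$ are $o(t^{-1/2})$, and $\mu_t$ converges in $\W$ to a zero of $A$.
\end{theorem}

\noindent
An operator $B$ is \emph{nonexpansive} if $\int|B_\mu(x)-B_\nu(y)|^2d\pi\le\W^2(\mu,\nu)$ for all $\mu,\nu$ and all $\pi\in\Gamma_o(\mu,\nu)$. We put $\mathrm{fix}(B):=\zer(\id-B)$.

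\begin{theorem}\label{halpern}
Let $B$ be nonexpansive, with $\mathrm{fix}(B)\ne\varnothing$. Let $\alpha_k\in(0,1)$ satisfy $\alpha_k\to0$, $\sum_k\alpha_k=+\infty$, and either $\sum_k|\alpha_{k+1}-\alpha_k|<+\infty$ or $|\alpha_{k+1}-\alpha_k|/\alpha_{k+1}\to0$. Then $Q:=\{x:\delta_x\in\mathrm{fix}(B)\}$ is nonempty, closed and convex. For all $v\in\R^d$ and $\mu_0\in\PP$, the iterates $\mu_{k+1}:=(\alpha_kv+(1-\alpha_k)B_{\mu_k})_\#\mu_k$ converge in $\W$ to $\delta_{\mathrm{proj}_Q(v)}$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{coco} in \cite{BDL} also relies on a differentiation formula for $\W^2$ and on the Opial property of the Wasserstein space \cite{NS}, and it turns to particles for compactness of the orbit. Here the particles give the convergence itself, so neither tool is needed.
\end{remark}

\section{Notation and preliminaries}

\subsection{Measures}\label{s:facts}
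We use the following standard facts \cite[Lemma~5.1.7 and Section~7.1]{AGS}. Optimal couplings exist. Narrow convergence gives convergence of the integrals of every continuous function that is uniformly integrable along the sequence. Convergence in $\W$ implies narrow convergence. On a compact subset of $\PP$, the tails $\int_{\{|x|\ge k\}}|x|^2d\mu$ tend to zero uniformly as $k\to+\infty$.

We denote the barycenter of $\mu$ by $m_\mu$ and its variance by $\mathrm{Var}(\mu)$. A coupling with a Dirac mass is unique, hence optimal, and $\W^2(\mu,\delta_x)=\mathrm{Var}(\mu)+|m_\mu-x|^2$.

\subsection{Random variables}
Let $(\Omega,\mathbb P)$ be any probability space, and let $H:=L^2(\Omega;\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Points of $\R^d$ are identified with constants in $H$. An element of $H$ is \emph{simple} if it takes finitely many values. For $X\in H$ put
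\[
\bA X:=A_{\law(X)}(X)\in H .
\]
If $X$ and $Y$ have laws $\mu$ and $\nu$, then $\|\bA X\|=\|A_\mu\|_{L^2(\mu)^d}$ and $\W(\mu,\nu)\le\|X-Y\|$.

\begin{lemma}\label{lift}
Let $A$ be demicontinuous and satisfy \eqref{mono} for some $\beta\ge0$.
\begin{itemize}
\item[(i)] If $X_n\to X$ in $H$, then $\bA X_n\rightharpoonup\bA X$ weakly in $H$.
\item[(ii)] $\langle\bA Y-\bA X,Y-X\rangle\ge\beta\|\bA Y-\bA X\|^2$ for all $X,Y\in H$. In particular, taking $(\Omega,\mathbb P)=(\R^{2d},\pi)$, the inequality in \eqref{mono} holds for every $\pi\in\Gamma(\mu,\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sequence $\bA X_n$ is bounded in $H$, so it suffices to prove convergence in probability, that is, in the metric $\rho(U,U'):=\E\min\{1,|U-U'|\}$. Let $\mu:=\law(X)$, and let $g:\R^d\to\R^d$ be bounded and continuous. Then $\rho(g(X_n),g(X))\to0$. Demicontinuity, tested with $(x,v)\mapsto\min\{1,|v-g(x)|\}$, gives $\rho(\bA X_n,g(X_n))\to\rho(\bA X,g(X))$. Hence
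\[
\limsup_n\rho(\bA X_n,\bA X)\le2\rho(\bA X,g(X))\le2\|A_\mu-g\|_{L^2(\mu)^d},
\]
and the right-hand side can be made arbitrarily small.

(ii) By (i) and the weak lower semicontinuity of the norm, we may assume that $X$ and $Y$ are simple. Put $X_s:=X+s(Y-X)$, and fix $s\in[0,1]$. For all $r$ close enough to $s$ and all $\omega$, the point of the finite set $X_s(\Omega)$ nearest to $X_r(\omega)$ is $X_s(\omega)$. Thus the law of $(X_r,X_s)$ is an optimal coupling. Consequently there are $0=s_0<\dots<s_k=1$ such that each pair $(X_{s_{j-1}},X_{s_j})$ is optimally coupled: the supremum of the points reachable from $0$ by such steps is itself reachable, and it cannot be smaller than $1$. With $\Delta_j:=\bA X_{s_j}-\bA X_{s_{j-1}}$, condition \eqref{mono} and the Cauchy--Schwarz inequality give
\[
\langle\bA Y-\bA X,Y-X\rangle=\sum_j\frac{\langle\Delta_j,X_{s_j}-X_{s_{j-1}}\rangle}{s_j-s_{j-1}}
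\ge\beta\sum_j\frac{\|\Delta_j\|^2}{s_j-s_{j-1}}\ge\beta\Bigl\|\sum_j\Delta_j\Bigr\|^2.\qedhere
\]
\end{proof}

\subsection{Dirac zeroes}
The next lemma is Minty's argument \cite{M} in $\R^d$.

\begin{lemma}\label{dirac}
Let $A$ be monotone and demicontinuous, with $\zer(A)\neq\varnothing$. Then $K$ is nonempty, closed and convex, and $\delta_z$, with $z=\mathrm{proj}_K(0)$, is the unique zero of least second moment.
\end{lemma}

\begin{proof}
The field $a(x):=A_{\delta_x}(x)$ is continuous, by demicontinuity, and $K=a^{-1}(0)$. The set
\[
K':=\{p\in\R^d:\langle a(x),x-p\rangle\ge0\text{ for all }x\in\R^d\}
\]
is closed and convex. Applying \eqref{mono} to $\delta_x\otimes\nu$ shows that $m_\nu\in K'$ for every $\nu\in\zer(A)$. So $K'\ne\varnothing$ and $K\subseteq K'$. If $p\in K'$, then taking $x=p-sa(p)$ and $s\searrow0$ gives $a(p)=0$. Thus $K=K'$. Finally, a zero $\nu$ has second moment $\mathrm{Var}(\nu)+|m_\nu|^2\ge|z|^2$, with equality only for $\nu=\delta_z$.
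\end{proof}

\section{A comparison principle and a global existence theorem}

In this section $A$ and $z$ are as in Lemma~\ref{dirac}, and $\eps\ge0$ is any locally absolutely continuous function.

\subsection{Particle solutions}
A \emph{particle solution} is a $C^1$ solution $Y:[t_0,+\infty)\to H$ of
\begin{equation}\label{ode}
\dot Y+\bA Y+\eps Y=0
\end{equation}
of the form $Y(t)=\sum_{i=1}^Ny_i(t)\mathbf 1_{\Omega_i}$, where $\Omega_1,\dots,\Omega_N$ is a partition of $\Omega$ with $m_i:=\mathbb P(\Omega_i)>0$. The points $y_i(t)$ need not be distinct.

\begin{lemma}\label{particles}
Every simple $Y_0\in H$ is the initial value of a particle solution $Y$. With $D:=\|Y_0\|+2|z|$ and $V:=\|\bA Y_0+\eps(t_0)Y_0\|$, it satisfies
\begin{equation}\label{rates}
\|Y(t)\|\le D\qquad\text{and}\qquad\|\dot Y(t)\|\le\bigl(V+3D+3D\eps(t_0)\bigr)R(t)\qquad\forall t\ge t_0 .
\end{equation}
Moreover, $\gamma\|Y-\widetilde Y\|$ is nonincreasing for any two $C^1$ solutions $Y,\widetilde Y$ of \eqref{ode}.
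\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lift}(ii), because the derivative of $\gamma^2\|Y-\widetilde Y\|^2$ is $-2\gamma^2\langle\bA Y-\bA\widetilde Y,Y-\widetilde Y\rangle$.

\medskip\noindent
\textbf{Step 1:} \emph{Existence.}
Take a partition as above on whose cells $Y_0$ is constant. The functions that are constant on each cell form a finite-dimensional space. The map $\bA$ sends this space into itself, since $\bA Y$ is a function of $Y$, and it is continuous there by Lemma~\ref{lift}(i). Peano's theorem gives a maximal $C^1$ solution. Since $\bA z=0$,
\[
\frac d{dt}\|Y-z\|^2\le-2\eps\langle Y,Y-z\rangle\le\eps\bigl(|z|^2-\|Y-z\|^2\bigr).
\]
Thus $\|Y-z\|\le\max\{\|Y_0-z\|,|z|\}$. Hence $\|Y\|\le D$, and the solution is global.

\medskip\noindent
\textbf{Step 2:} \emph{The two rates.}
For $h>0$ put $Y_h:=(Y(\cdot+h)-Y)/h$ and $\eps_h:=(\eps(\cdot+h)-\eps)/h$. By \eqref{ode} and the monotonicity of $\bA$,
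\[
\frac d{dt}\bigl(\gamma^2\|Y_h\|^2\bigr)\le-2\gamma^2\eps_h\langle Y(\cdot+h),Y_h\rangle .
\]
As $h\searrow0$, we have $Y_h\to\dot Y$ locally uniformly and $\eps_h\to\dot\eps$ in $L^1_{\mathrm{loc}}$. Integrating and passing to the limit, we find that $U:=\gamma\dot Y$ satisfies
\begin{equation}\label{energy}
\|U(t)\|^2\le V^2-2\int_{t_0}^t\gamma\dot\eps\,\langle Y,U\rangle .
\end{equation}
Fix $T\ge t_0$, and let $M:=\max_{[t_0,T]}\|U\|$, so that $V\le M$. Then \eqref{energy} gives $M^2\le MV+2DM\int_{t_0}^T|\dot\eps|\gamma$, and therefore
\begin{equation}\label{first}
M\le V+2D\int_{t_0}^T|\dot\eps|\gamma .
\end{equation}
Since $\dot\gamma=\eps\gamma$ and $\ddot\gamma=(\dot\eps+\eps^2)\gamma$, we also have, almost everywhere,
\[
-2\gamma\dot\eps\,\langle Y,U\rangle=\frac d{dt}\|\dot\gamma Y\|^2-2\ddot\gamma\,\langle Y,U+\dot\gamma Y\rangle .
\]
Let $L:=\eps(t_0)+\int_{t_0}^T|\ddot\gamma|$, so that $0\le\dot\gamma\le L$ on $[t_0,T]$. Now \eqref{energy} gives $M^2\le V^2+D^2L^2+2DL(M+DL)$, that is, $(M-DL)^2\le V^2+4D^2L^2$. Hence
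\begin{equation}\label{second}
M\le V+3DL .
\end{equation}
As $\|\dot Y(T)\|\le M/\gamma(T)$, the bounds \eqref{first} and \eqref{second} prove \eqref{rates} with $R_1$ and with $R_2$, respectively.
\end{proof}

\subsection{A comparison principle}

\begin{lemma}\label{comparison}
Let $\mu$ be a solution of \eqref{flow}, let $X_0\in H$ have law $\mu_0$, and let $Y$ be a particle solution, with $\nu_t:=\law(Y(t))$. Then
\[
\W(\mu_T,\nu_T)\le\|X_0-Y(t_0)\|\qquad\forall T\ge t_0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{Test functions.}
Write $f_t:=A_{\mu_t}+\eps(t)\,\id$. By demicontinuity, $\|A_{\mu_t}\|_{L^2(\mu_t)^d}$ is locally bounded and $t\mapsto(\id,A_{\mu_t})_\#\mu_t$ is narrowly continuous. The $L^2$ bound provides uniform integrability, so the right-hand side of \eqref{weak} is continuous in $t$. Thus \eqref{weak} holds in the classical sense at every $t$.

The same is true for every smooth $\varphi$ whose gradient grows at most linearly. Indeed, let $\chi\in C_c^\infty(\R^d)$ equal $1$ on the unit ball, and let $\varphi_k:=\chi(\cdot/k)\varphi$. Then $|\nabla\varphi_k-\nabla\varphi|\le c|x|\mathbf 1_{\{|x|\ge k\}}$, with $c$ independent of $k\ge1$. By the Cauchy--Schwarz inequality and the uniform decay of the tails, the right-hand sides of \eqref{weak} for $\varphi_k$ converge locally uniformly in $t$ to the one for $\varphi$. Also $\int\varphi_k\,d\mu_t\to\int\varphi\,d\mu_t$, which proves the claim.

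\medskip\noindent
\textbf{Step 2:} \emph{The function $G$.}
Fix $\sigma>0$. Define the following functions of $(t,\psi,x)\in[t_0,+\infty)\times\R^N\times\R^d$:
\[
c_i:=|x-y_i(t)|^2-\psi_i,\qquad \varphi:=-\sigma\log\sum_{i=1}^Ne^{-c_i/\sigma},\qquad p_i:=e^{(\varphi-c_i)/\sigma}.
\]
The $p_i$ are positive and sum to one, and $\partial\varphi/\partial c_i=p_i$. Since $\varphi=c_i+\sigma\log p_i$ for every $i$, and $\sum_ip_i\log p_i\ge-\log N$,
\begin{equation}\label{soft}
\sum_ip_ic_i-\sigma\log N\le\varphi\le\min_ic_i .
\end{equation}
Set
\[
G(t,\psi):=\int\varphi(t,\psi,x)\,d\mu_t(x)+\sum_im_i\psi_i .
\]
The first derivatives of $\varphi$ are continuous and grow at most linearly in $x$, locally uniformly in $t$. So $\int\varphi(s,\psi,x)\,d\mu_t(x)$ has derivatives in $s$ and $\psi$ that are jointly continuous in $(s,t,\psi)$, and Step~1 gives its derivative in $t$. Hence $G$ is differentiable, with
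\[
\partial_{\psi_i}G=m_i-\int p_i\,d\mu_t,\qquad
\partial_tG=-2\sum_i\int p_i\,\bigl\langle x-y_i(t),f_t(x)+\dot y_i(t)\bigr\rangle\,d\mu_t(x).
\]
If $\nabla_\psi G(t,\psi)=0$, then $\pi:=\sum_i(p_i\mu_t)\otimes\delta_{y_i(t)}$ belongs to $\Gamma(\mu_t,\nu_t)$. Recall that $\dot y_i=-A_{\nu_t}(y_i)-\eps y_i$. At such a point, Lemma~\ref{lift}(ii) and the lower bound in \eqref{soft} therefore give
\begin{gather}
\partial_tG=-2\int\bigl\langle x-y,A_{\mu_t}(x)-A_{\nu_t}(y)+\eps(t)(x-y)\bigr\rangle\,d\pi\le0,\label{sign}\\
G\ge\int|x-y|^2\,d\pi-\sigma\log N\ge\W^2(\mu_t,\nu_t)-\sigma\log N.\label{value}
\end{gather}

\medskip\noindent
\textbf{Step 3:} \emph{The maximum principle.}
Adding one constant to all the $\psi_i$ does not change $G$. If $\max_i\psi_i=0$, then \eqref{soft} gives
\[
G(t,\psi)\le\int\max_i|x-y_i(t)|^2\,d\mu_t(x)+\sum_im_i\psi_i,
\]
which tends to $-\infty$ as $|\psi|\to+\infty$, uniformly for $t\in[t_0,T]$. Hence $G(T,\cdot)$ attains its maximum on $\R^N$, and $G(t,\psi)-\sigma t$ attains its maximum on $[t_0,T]\times\R^N$. If the latter were attained at some $t>t_0$, we would have $\nabla_\psi G=0$ and $\partial_tG\ge\sigma$ there, contradicting \eqref{sign}. So it is attained at $t_0$. Using \eqref{value} at a maximizer of $G(T,\cdot)$, we obtain
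\[
\W^2(\mu_T,\nu_T)-\sigma\log N\le\max_\psi G(T,\psi)\le\max_\psi G(t_0,\psi)+\sigma(T-t_0).
\]
Finally, \eqref{soft} gives $\varphi(t_0,\psi,X_0)\le|X_0-Y(t_0)|^2-\psi_i$ on $\Omega_i$. Taking expectations yields $G(t_0,\psi)\le\|X_0-Y(t_0)\|^2$ for every $\psi$. Now let $\sigma\searrow0$.
\end{proof}

\subsection{A global existence theorem}

\begin{theorem}\label{existence}
Let $X_0\in H$ have law $\mu_0$, and let $Y^n$ be particle solutions with $Y^n(t_0)\to X_0$. Then $Y^n$ converges, uniformly on $[t_0,+\infty)$, to a curve $X$ in $H$, and $\mu_t:=\law(X(t))$ is the unique solution of \eqref{flow}. There is a constant $C$ such that, for $t_0\le s\le t$,
\begin{equation}\label{limit}
\|X(t)\|\le C,\qquad\|\bA X(t)+\eps(t)X(t)\|\le CR(t),\qquad\|X(t)-X(s)\|\le C\int_s^tR .
\end{equation}
\end{theorem}

\noindent
Such $Y^n$ exist by Lemma~\ref{particles}, because simple functions are dense in $H$.

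\begin{proof}
By Lemma~\ref{particles}, $\|Y^n(t)-Y^k(t)\|\le\|Y^n(t_0)-Y^k(t_0)\|$, which gives uniform convergence. By Lemma~\ref{lift}(i), the constants in \eqref{rates} are bounded in $n$, and $\dot Y^n(t)\rightharpoonup-\bA X(t)-\eps(t)X(t)$ for every $t$. Hence \eqref{rates} implies \eqref{limit}. In particular, $\mu$ is locally absolutely continuous. The function $\|\bA X\|$ is locally bounded and lower semicontinuous, so it is locally integrable. For $\varphi\in C_c^\infty(\R^d)$,
\[
\E\varphi(Y^n(t))-\E\varphi(Y^n(t_0))=\int_{t_0}^t\langle\nabla\varphi(Y^n),\dot Y^n\rangle .
\]
In the integrand the first factor converges strongly and the second weakly, so dominated convergence gives \eqref{weak}. Thus $\mu$ is a solution. If $\widetilde\mu$ is any solution, Lemma~\ref{comparison} shows that $\law(Y^n(t))\to\widetilde\mu_t$ for every $t$, and so $\widetilde\mu=\mu$.
\end{proof}

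\section{Proofs of Section~\ref{s:main}}

\subsection{Proof of Theorem~\ref{main}}\label{s:pfmain}
Apply Theorem~\ref{existence} with $(\Omega,\mathbb P)=(\R^d,\mu_0)$ and $X_0=\id$. It gives existence and uniqueness. Since $R$ is continuous, \eqref{limit} gives $|\mu'|(t)\le CR(t)$ and $\|A_{\mu_t}\|_{L^2(\mu_t)^d}\le C(R(t)+\eps(t))$. Since $\gamma$ increases to $+\infty$ and $\dot\eps$ is integrable, dominated convergence yields
\[
R(t)\le R_1(t)=\frac1{\gamma(t)}+\int_{t_0}^t|\dot\eps(s)|\,\frac{\gamma(s)}{\gamma(t)}\,ds\longrightarrow0 .
\]

In view of Lemma~\ref{dirac}, it remains to prove that $\mu_t\to\delta_z$. Let $y(t)\in\R^d$ be the solution with a single particle and $y(t_0)=0$. Comparing $y$ with $Y^n$ by Lemma~\ref{particles} and letting $n\to+\infty$, we obtain
\[
\W(\mu_t,\delta_{y(t)})=\|X(t)-y(t)\|\le\|X_0\|/\gamma(t)\longrightarrow0 .
\]
So it suffices to show that $y(t)\to z$. By \eqref{rates}, $y$ is bounded and $a(y)=-\dot y-\eps y\to0$, where $a(x)=A_{\delta_x}(x)$. All cluster points of $y$ therefore lie in $K$. Since $z=\mathrm{proj}_K(0)$, it follows that $\limsup_{t\to+\infty}\langle z,z-y(t)\rangle\le0$. On the other hand, $\langle a(y),y-z\rangle\ge0$ gives
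\[
\frac d{dt}\bigl(\gamma^2|y-z|^2\bigr)\le\langle z,z-y\rangle\,\frac d{dt}\gamma^2 .
\]
For each $\eta>0$, the function $\gamma^2(|y-z|^2-\eta)$ is thus eventually nonincreasing. As $\gamma\to+\infty$, we conclude that $\limsup_{t\to+\infty}|y(t)-z|^2\le\eta$. \qed

\subsection{Proof of Theorem~\ref{coco}}
For $\pi\in\Gamma_o(\mu,\nu)$, condition \eqref{mono} and the Cauchy--Schwarz inequality give $\int|A_\mu(x)-A_\nu(y)|^2d\pi\le\beta^{-2}\W^2(\mu,\nu)$. So $\mu\mapsto(\id,A_\mu)_\#\mu$ is Lipschitz with values in $\mathcal P_2(\R^{2d})$, and $A$ is demicontinuous. By Lemma~\ref{lift}, $\bA$ is $\beta$-cocoercive, hence Lipschitz.

Fix $\nu\in\zer(A)$ and $\pi\in\Gamma_o(\mu_0,\nu)$. Apply Theorem~\ref{existence} on $(\R^{2d},\pi)$, with $X_0$ the first coordinate. Now $\dot Y^n=-\bA Y^n$ converges uniformly, so $X$ is a $C^1$ solution of $\dot X=-\bA X$. For every $Z\in H$ with $\bA Z=0$, cocoercivity gives
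\begin{equation}\label{fejer}
\frac12\frac d{dt}\|X-Z\|^2\le-\beta\|\bA X\|^2 .
\end{equation}
Taking for $Z$ the second coordinate and integrating proves the energy inequality. By Lemma~\ref{particles}, $\|X(\cdot+h)-X\|$ is nonincreasing for each $h>0$, and hence so is $\|\dot X\|=\|\bA X\|$. A nonincreasing, square integrable function is $o(t^{-1/2})$. Since $|\mu'|\le\|\dot X\|$, both rates follow.

These arguments apply equally to each $Y^n$. Thus $Y^n$ is a bounded curve in a finite-dimensional space, and $\bA Y^n(t)\to0$. It has a cluster point $Z$ with $\bA Z=0$, and by \eqref{fejer} it converges to $Z$. Since $Y^n\to X$ uniformly on $[t_0,+\infty)$, the curve $X$ also has a limit in $H$. This limit is a zero of $\bA$, and $\mu_t$ converges to its law. \qed

\subsection{Proof of Theorem~\ref{halpern}}
Put $b(x):=B_{\delta_x}(x)$. Nonexpansiveness, tested against a Dirac mass, reads
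\begin{equation}\label{nonexp}
\|B_\mu-b(x)\|_{L^2(\mu)^d}\le\W(\mu,\delta_x).
\end{equation}
So $b$ is nonexpansive on $\R^d$, and its set of fixed points, which is $Q$, is closed and convex. For $\mu\in\mathrm{fix}(B)$ and $x=m_\mu$, \eqref{nonexp} becomes $\mathrm{Var}(\mu)+|m_\mu-b(m_\mu)|^2\le\mathrm{Var}(\mu)$. Hence $Q\ne\varnothing$. Let $x_0:=v$ and $x_{k+1}:=\alpha_kv+(1-\alpha_k)b(x_k)$. By \eqref{nonexp},
\[
\W(\mu_{k+1},\delta_{x_{k+1}})\le(1-\alpha_k)\W(\mu_k,\delta_{x_k}),
\]
and so $\W(\mu_k,\delta_{x_k})\to0$. It remains to see that $x_k\to q:=\mathrm{proj}_Q(v)$. This is the classical theorem of Wittmann \cite{W} and Xu \cite{X}, whose proof we recall in $\R^d$.

Suppose that $s_k,e_k\ge0$ satisfy $s_{k+1}\le(1-\alpha_k)s_k+\alpha_kr_k+e_k$, with $\limsup r_k\le0$ and $\sum e_k<+\infty$. Iterating from an index $n$ gives $\limsup s_k\le\sup_{j\ge n}\max\{r_j,0\}+\sum_{j\ge n}e_j$, so $s_k\to0$. We use this fact twice. By induction $|x_k-q|\le|v-q|$, whence $|v-b(x_k)|\le2|v-q|$ and
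\[
|x_{k+1}-x_k|\le(1-\alpha_k)|x_k-x_{k-1}|+2|v-q|\,|\alpha_k-\alpha_{k-1}| .
\]
Under either hypothesis on $(\alpha_k)$, it follows that $x_{k+1}-x_k\to0$, and then $x_k-b(x_k)\to0$. All cluster points of $(x_k)$ thus lie in $Q$, so $\limsup\langle v-q,x_k-q\rangle\le0$. The inequality
\[
|x_{k+1}-q|^2\le(1-\alpha_k)|x_k-q|^2+2\alpha_k\langle v-q,x_{k+1}-q\rangle
\]
now gives $x_k\to q$. \qed

\end{document}
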